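# Sharp Thresholds for Macrohubs and Anomalous Scaling in Enhanced Redirection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the networks grown by enhanced redirection. A new node picks a random target and links either to it or, with probability $r_k$, to its parent, where $r_k$ increases to 1 with the parent degree $k$. Gabel, Krapivsky and Redner argued that every such rule produces macrohubs, a non-extensive degree distribution and a lack of self-averaging. We prove that these properties set in at three different thresholds: (i) macrohubs arise if and only if $\sum_k(1-r_k)/k$ converges; (ii) the degree distribution is extensive if and only if $\sum_k\exp[-\sum_{j\le k}1/(jr_j)]$ converges; (iii) the degree counts self-average when $1-r_k$ varies slowly, while the number of non-leaves fails to self-average when $1-r_k$ decays algebraically. For $1-r_k=c/(\ln k)^\alpha$ we find the asymptotic degree distribution in all phases, one of which is non-extensive yet has no macrohubs. For $r_k=1-k^{-\lambda}$ the degree exponent obeys $2-\nu=[(1+o(1))\lambda\ln(1/\lambda)]^{1/\lambda}$ as $\lambda\to0$.

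## 1. Introduction

Preferential attachment [1] produces broad degree distributions, but it asks each new node to compare all existing degrees. Redirection [2,3] achieves the same effect locally. The new node chooses a target uniformly at random, and links to the target's parent with probability $r$ and to the target otherwise. For constant $0<r<1$, the number $N_k$ of nodes of degree $k$ is proportional to the network size $N$ and decays as $k^{-1-1/r}$ [3].

Gabel, Krapivsky and Redner [4,5] introduced *enhanced* redirection, in which $r$ grows to 1 with the degree of the parent. They reported macrohubs (nodes with degree of order $N$), the non-extensive scaling $N_k\sim N^{\nu-1}k^{-\nu}$ with $\nu<2$, and a lack of self-averaging. Their evidence came mainly from simulations and a scaling ansatz for $r_k=1-k^{-\lambda}$, with $\nu$ obtained by fitting. They proposed that the same behavior occurs whenever $r\to1$.

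Later work has centered on undirected redirection [6,7]. There, the number $\mathcal C=N-N_1$ of core nodes was proved to lie between $N^{0.1}$ and $N^{0.9}$ [8], and recently between $N^{0.43}$ and $N^{0.64}$ [9]. Rate equations give the exponent for leaf-based variants, and a core of order $N/\ln N$ in one limiting case [10]. We know of no earlier criterion that decides which enhanced redirection rules are anomalous.

Here we give such criteria. We allow any dependence on the parent degree with

$$0<r_2\le r_3\le\dots<1,\qquad \epsilon_k\equiv1-r_k\to0. \tag{1}$$

We write $\simeq$ when a ratio tends to 1, and $\asymp$ when it stays between positive constants. We prove the following.

(i) ***Threshold for macrohubs:*** If

$$\sum_k\frac{\epsilon_k}{k}<\infty, \tag{2}$$

then almost surely the degree of every core node, divided by $N$, has a positive limit, and these limits sum to 1. Otherwise $k_{\max}/N\to0$ almost surely.

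(ii) ***Threshold for extensivity:*** If

$$\sum_k\Pi_k<\infty,\qquad \Pi_k=\exp\Big(-\sum_{j=2}^k\frac1{jr_j}\Big), \tag{3}$$

then $N_k/N$ converges in $L^1$ to a constant $n_k>0$ for every $k\ge2$, and $n_k\simeq\text{const}\times\Pi_k/k$. Otherwise $\langle\mathcal C\rangle=o(N)$. Moreover, $\langle\mathcal C\rangle=O(N^{1-\eta})$ for some $\eta>0$ if and only if $\epsilon_k=O(k^{-\lambda})$ for some $\lambda>0$.

(iii) ***Threshold for self-averaging:*** If $\epsilon_k$ varies slowly, meaning $\epsilon_{2k}/\epsilon_k\to1$, then $\mathcal C/\langle\mathcal C\rangle$ and all $N_k/\langle N_k\rangle$ with $k\ge2$ tend to 1 in probability. This holds even when there are macrohubs. If $\epsilon_k=O(k^{-\lambda})$ for some $\lambda>0$, then $\mathcal C/\langle\mathcal C\rangle$ does not tend to 1 in probability. Among regularly varying rules, the core therefore self-averages exactly when the index is zero.

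(iv) ***Onset of the anomalous exponent:*** For $r_k=1-k^{-\lambda}$, let $\nu(\lambda)$ be any limit point of $1+\ln\langle\mathcal C\rangle/\ln N$. Then

$$2-\nu(\lambda)=\big[(1+o(1))\,\lambda\ln(1/\lambda)\big]^{1/\lambda}\qquad\text{as }\lambda\to0. \tag{4}$$

The thresholds in (i)–(iii) are distinct. This is shown by the logarithmic rules in Table 1, all of which are self-averaging.

| Rule | $N_k/n_k$ for fixed $k\ge2$ | $n_k$ as $k\to\infty$ | $k_{\max}$ |
|---|---|---|---|
| $\alpha<1$ | $N$ | $\text{const}\times\Pi_k/k$ | $o(N)$ |
| $\alpha=1,\ c>1$ | $N$ | $\text{const}\times k^{-2}(\ln k)^{-c}$ | $N/(\ln N)^c$ |
| $\alpha=1,\ c=1$ | $N/\ln\ln N$ | $k^{-2}(\ln k)^{-1}$ | $N/\ln N$ |
| $\alpha=1,\ c<1$ | $N/(\ln N)^{1-c}$ | $\frac{\sin\pi c}{\pi}\,k^{-2}(\ln k)^{-c}$ | $N/(\ln N)^c$ |
| $\alpha>1$ | $N/(\ln N)^\alpha$ | $c\,k^{-2}$ | $N$ |

*Table 1. Behavior when $\epsilon_k=c(\ln k)^{-\alpha}$ for all large $k$, with $c,\alpha>0$. The $n_k$ are positive constants. The two middle columns give asymptotic equivalents, in $L^1$ for $N_k$. For $\alpha\ge1$ the last column holds almost surely up to a positive random factor.*

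Section 2 reduces the model to a Markov renewal process. We use standard tools: continuous-time embedding [11], the lineage description of general branching processes [12], and regeneration by splitting [13]. The link between condensation and a defective renewal equation is also known from fitness models [14]. The obstacle here is that each node is influenced by its entire ancestry, and the bound (8) below removes it. We prove (ii) and (iii) in Sect. 3, and (i) in Sect. 4. Section 5 derives Table 1 and (iv). Three technical steps are carried out in the appendices.

## 2. Enhanced Redirection Model

As in [5], growth starts from a root of degree 2 that is its own parent. We let each node be targeted at unit rate. The size $N(t)$ is then a Yule process, independent of the sequence of networks. It is geometric with mean $e^t$, and $e^{-t}N(t)\to W>0$ almost surely. At $t=\ln N$ the size is at least $N$ with probability at least $1/e$. Hence any $Z\ge0$ that does not decrease when nodes are added satisfies

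$$\langle Z\rangle_N\le e\,E[Z(t)]\big|_{t=\ln N}. \tag{5}$$

A node of degree $k$ whose parent has degree $b$ gains a child at rate

$$w_k+\epsilon_b,\qquad w_k=(k-1)r_k. \tag{6}$$

This includes the root, with $b=k$. The rate does not involve the degrees of the children, so the network can be generated from the root downward. Given the entire evolution of a node's degree, the subtrees of its children are independent.

### 2.1 Degree Histories

A node is *activated* at the time $\sigma$ when it enters the core. Its *history* $\omega$ is its degree $K(t)$ as a function of the time since activation. This is a birth process with $K(0)=2$ and rates $w_k+\iota(t)$, where the *drive* $\iota(t)$ is the value of $\epsilon$ at the parent. A child activated at age $s$ of a parent with history $\omega$ has the drive $t\mapsto\epsilon_{K(s+t)}$, which we denote by $\omega s$.

We allow any non-increasing drive with values in $[0,1]$, and write $P_\iota$, $E_\iota$ for the corresponding law and mean. We also allow the drive of the root, $\iota(t)=\epsilon_{K(t)}$. It depends on the history itself, but it is non-increasing along every history, which is all we use. Constants $C$ never depend on the drive.

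Let $\tau_k$ be the time at which $K$ reaches $k$, and set

$$H_k=\sum_{j=2}^{k-1}\frac1{w_j},\qquad M(t)=H_{K(t)}-t,\qquad M^\pm=\sup_t\,[\pm M(t)]. \tag{7}$$

For zero drive, $M(\tau_k)=\sum_{j=2}^{k-1}(1-\xi_j)/w_j$, where the $\xi_j$ are independent unit exponentials. We have $C_0=\frac12\sum_jw_j^{-2}<\infty$, and $Ee^{\theta(1-\xi_j)}\le e^{\theta^2/2}$ for $\theta>0$. Martingale convergence and Doob's inequality show that $M(t)$ has a finite limit $M_\infty$ and that $M^+$ has all exponential moments. We discard the null set of histories for which $M$ does not converge.

Up to time $t$, the log-likelihood ratio of $P_\iota$ to $P_0$ is

$$\sum_{k:\,\tau_{k+1}\le t}\ln\Big[1+\frac{\iota(\tau_{k+1}-)}{w_k}\Big]-\int_0^t\iota(s)\,ds.$$

This equals $\int_0^t\iota(s-)\,dM(s)$ minus a term between $0$ and $\iota(0)C_0$. A non-increasing drive is a superposition of indicators of initial intervals, with total weight at most $\iota(0)$. The integral therefore lies between $-\iota(0)M^-$ and $\iota(0)M^+$. The likelihood ratios thus form a dominated martingale, and their limit $D_\iota=dP_\iota/dP_0$ obeys

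$$e^{-\iota(0)(M^-+C_0)}\le D_\iota\le e^{\iota(0)M^+}. \tag{8}$$

In particular, *every* $P_\iota$ dominates the same measure $P_*=e^{-M^--C_0}P_0$, whose integral we denote by $E_*$. Also, the exponential moments of $M^+$ are bounded uniformly in the drive, and $\beta_\iota=E_\iota e^{M_\infty}\asymp1$.

Define $J(t)$ by $J(H_k)=k-1$, with $\ln J$ linear in between. The slopes $w_k\ln[k/(k-1)]$ lie in $(0,1)$ and tend to 1. Thus $G(t)=e^{-t}J(t)$ decreases from 1 to a limit $G_\infty$, and $G(t+s)/G(t)\to1$. Since $K(t)-1=J(t+M(t))$,

$$X_t\equiv e^{-t}[K(t)-1]\le e^{M^+}G(t),\qquad X_t\simeq e^{M_\infty}G(t). \tag{9}$$

Up to a convergent series, $-\ln G(H_k)$ equals $\sum_{j<k}\epsilon_j/w_j$. The integral of $G$ over $[H_k,H_{k+1}]$ is $\asymp e^{-H_k}$, and $e^{-H_k}\simeq\text{const}\times\Pi_k$. Our two criteria therefore read

$$(2)\iff G_\infty>0,\qquad\qquad(3)\iff\int_0^\infty G(t)\,dt<\infty. \tag{10}$$

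We also need $\chi_\iota(k)=\int_0^\infty e^{-t}P_\iota[K(t)=k]\,dt$. The exit rate from $k$ lies in $[w_k,w_k+1]$, so $\chi_\iota(k)$ lies between $E_\iota e^{-\tau_k}/(w_k+2)$ and $E_\iota e^{-\tau_k}/(w_k+1)$. Because $\tau_k=H_k-M(\tau_k)$,

$$k\,e^{H_k}\chi_\iota(k)\le C,\qquad k\,e^{H_k}\chi_\iota(k)\to\beta_\iota\quad\text{as }k\to\infty. \tag{11}$$

### 2.2 Branches

A *branch* is a core node together with its descendants, with time counted from activation. To *prune* a branch is to delete the descendants of its first child. The network is a pruned branch with the drive of the root, the first child standing for the self-loop.

Given $\omega$, a leaf child is activated at rate $\epsilon_{K(s)}$. The mean rate at which children are activated is therefore $e^sa(\omega,s)$, where

$$a(\omega,s)=e^{-s}\epsilon_{K(s)}\sum_{j:\,\tau_j\le s}\exp\Big[-\int_{\tau_j}^s\epsilon_{K(y)}\,dy\Big]\le\epsilon_{K(s)}X_s. \tag{12}$$

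Let $\varphi\ge0$ be a function of the degree with $\varphi(1)=0$. Let $e^tz(\omega,t)$ be the mean, given $\omega$, of $\sum_x\varphi(k_x(t))$ over the nodes $x$ of the branch. With $z_\iota(t)=E_\iota z(\omega,t)$,

$$z(\omega,t)=e^{-t}\varphi(K(t))+\int_0^ta(\omega,s)\,z_{\omega s}(t-s)\,ds. \tag{13}$$

Unless stated otherwise, $\varphi(j)=\mathbf 1_{j\ge k}$, which counts the $N_{\ge k}$ nodes of degree at least $k$. The core corresponds to $k=2$.

The choice $\varphi(j)=j-1$ counts the number $S(t)$ of descendants and gives a sum rule. For this choice we write $V_t(\omega)$ in place of $z(\omega,t)$. Adding the rates (6) over the branch shows that $S$ increases at rate $S+\iota$. Hence $e^{-t}S(t)$ is a submartingale, and comparison with a Yule process bounds it in $L^2$. Its mean increases to

$$v_\iota=1+E_\iota\int_0^\infty e^{-s}\iota(s)\,ds\in[1,2].$$

Monotone convergence in (13) now gives

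$$V_t(\omega)\to V(\omega)=X_\infty+\int_0^\infty a(\omega,s)\,v_{\omega s}\,ds,\qquad E_\iota V=v_\iota,\qquad E_\iota V^2\le C. \tag{14}$$

Here $X_\infty=G_\infty e^{M_\infty}$. We also have $V_t\le Y\equiv e^{M^+}+V$.

### 2.3 Lineages

Equation (14) defines a Markov chain of drives $\iota_n$ and times $T_n$, with $T_0=0$. From state $\iota$, draw $(\omega,s)$ from

$$v_\iota^{-1}\,P_\iota(d\omega)\,a(\omega,s)\,v_{\omega s}\,ds, \tag{15}$$

move to the drive $\omega s$, and advance the time by $s$. With the missing probability $G_\infty\beta_\iota/v_\iota$ the chain is killed. We write $\mathbb E_\iota$ for its mean, with no contribution after killing. Summing (13) over generations gives

$$\frac{z_\iota(t)}{v_\iota}=\mathbb E_\iota\sum_{n\ge0}\psi_{\iota_n}(t-T_n),\qquad\psi_\iota(t)=\frac{e^{-t}E_\iota\varphi(K(t))}{v_\iota}\,\mathbf 1_{t\ge0}. \tag{16}$$

If $G_\infty>0$, the killing probability is bounded below.

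If $G_\infty=0$, the chain is never killed, but it regenerates. Indeed, (15) dominates the fixed measure $\frac12P_*(d\omega)a(\omega,s)v_{\omega s}\,ds$, of mass $\delta=\frac12E_*V>0$. We may thus declare each step *fresh* with probability $\delta$, independently, and draw fresh steps from this measure, normalized. A fresh step and the non-fresh steps that follow it form a *cycle*, and the cycles are independent and identically distributed.

Let $F$ be the law of the duration of a cycle, which has a density, and let $U=\sum_{j\ge0}F^{*j}$. Let $\Phi(t)$ be the mean of the sum in (16) over one cycle, with time counted from its start. Let $F_\iota$ and $\Phi_\iota$ be the same quantities for the initial segment before the first fresh step. Then

$$z_\iota/v_\iota=\Phi_\iota+F_\iota*U*\Phi. \tag{17}$$

## 3. Degree Distribution and Self-Averaging

To pass from averages to single realizations we use a criterion proved in Appendix A. Suppose that a positive continuous function $\rho$ satisfies, for every fixed $s$,

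$$\frac{\rho(t+s)}{\rho(t)}\to1,\qquad\frac{z(\omega,t)}{\rho(t)}\to V(\omega),\qquad z(\omega,t)\le CY\rho(t). \tag{18}$$

Then, in the network of $N$ nodes,

$$\frac{N_{\ge k}}{N\rho(\ln N)}\to1\quad\text{in }L^1. \tag{19}$$

### 3.1 Extensivity

If $G_\infty>0$, the number of terms in (16) has finite mean. Hence $z_\iota(t)\to0$, and (5) gives $\langle\mathcal C\rangle=o(N)$.

Now let $G_\infty=0$. The sum rule tells us whether the mean cycle duration $m$ is finite. Take $\varphi(j)=j-1$, so that the left side of (17) tends to 1. By (9), $\psi_\iota\le CG$ and $\psi_\iota(t)\simeq G(t)\beta_\iota/v_\iota$. Denote Laplace transforms by hats. As $\theta\to0$ we have $\theta\hat\Phi_\iota\le C\theta\hat G\to0$ and $\hat F_\iota\to1$, so (17) yields

$$\frac{1-\hat F(\theta)}\theta\simeq\hat\Phi(\theta)=\mathbb E\sum_{\rm cycle}e^{-\theta T_n}\,\hat\psi_{\iota_n}(\theta).$$

If $\int G<\infty$, the right side is bounded and $m<\infty$. If $\int G=\infty$, dominated convergence gives

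$$\frac{1-\hat F(\theta)}\theta\simeq A\,\hat G(\theta),\qquad A=\mathbb E\sum_{\rm cycle}\frac{\beta_{\iota_n}}{v_{\iota_n}}\in(0,\infty), \tag{20}$$

and $m=\infty$.

Return to $\varphi(j)=\mathbf 1_{j\ge k}$. By (11),

$$\int_0^\infty\Phi\,dt=\sum_{j\ge k}I_j,\qquad I_j=\mathbb E\sum_{\rm cycle}\frac{\chi_{\iota_n}(j)}{v_{\iota_n}}\simeq\frac{A\,e^{-H_j}}j. \tag{21}$$

The integral is at most $1/\delta$, and $e^t\Phi(t)$ is non-decreasing. Thus $\Phi$ is directly Riemann integrable. Since $\Phi_\iota(t)\to0$, the key renewal theorem [15] gives $z_\iota(t)\to v_\iota m^{-1}\sum_{j\ge k}I_j$.

If $m=\infty$, this limit vanishes and $\langle\mathcal C\rangle=o(N)$. If $m<\infty$, then (13), (14) and the bound $z(\omega,t)\le V_t(\omega)$ verify (18) with the constant $\rho=m^{-1}\sum_{j\ge k}I_j$. Hence $N_k/N\to n_k=I_k/m$. Together with (10) and (21), this proves the criterion (3) and the tail of $n_k$.

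### 3.2 Algebraically Small Cores

In each of the last $\lfloor N/2\rfloor$ growth steps, a leaf is targeted with probability at least $1-2\langle\mathcal C\rangle/N$. It then enters the core with probability at least $\epsilon_N$. Summing over these steps gives $\langle\mathcal C\rangle\ge\frac12\lfloor N/2\rfloor\epsilon_N$. An algebraically small core fraction therefore requires algebraic decay of $\epsilon_k$.

Conversely, let $\epsilon_k\le C_1k^{-\lambda}$, where we may take $\lambda<1$. We have $E_\iota[K(s)-1]\le2e^s$. By (12) and Jensen's inequality, the density of the step $T_1$ is at most

$$2E_\iota a(\omega,s)\le4C_1e^{-\lambda s}. \tag{22}$$

The killing probability is bounded below, so $\sup_\iota\mathbb E_\iota e^{\eta T_1}<1$ for some $\eta\in(0,1)$. For any such $\eta$, inserting $\psi_\iota(t)\le e^{-\eta t}$ into (16) gives $z_\iota(t)\le Ce^{-\eta t}$. By (5), $\langle\mathcal C\rangle=O(N^{1-\eta})$. This completes the proof of (ii).

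### 3.3 Fluctuations

For slowly varying $\epsilon_k$, Appendix B verifies (18) for every $k$, with $\rho(t)=z_0(\max\{t,1\})$. Each $N_{\ge k}$ is therefore self-averaging. The same appendix shows that $\langle N_k\rangle\asymp\langle\mathcal C\rangle$, so the differences $N_k=N_{\ge k}-N_{\ge k+1}$ self-average too.

For the other half of (iii), we show that self-averaging forces $g(N)\equiv\langle\mathcal C\rangle=N^{1-o(1)}$. By Sect. 3.2 this is impossible when $\epsilon_k$ decays algebraically.

Suppose that $\mathcal C/g(N)\to1$ in probability, and let $4\theta$ be the total mass of $P_*$. Arguments of $g$ are rounded up. Since $P[N(t)<\theta e^t]\le\theta$, for large $t$ the network has fewer than $\frac12g(\theta e^t)$ core nodes with probability at most $2\theta$. Given its history, a pruned branch has the same law for every drive, and all history laws dominate $P_*$. Consequently every branch has at least $\frac12g(\theta e^t)$ core nodes at age $t$ with probability at least $4\theta-2\theta=2\theta$.

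Fix a large $n$. Condition on the event that at time 1 the network consists of the root and $n$ children, each carrying one leaf. Given the root's history, these $n$ subtrees continue as independent branches. At time $1+t$, each of the following events has probability at least $3/4$:

- At least $\theta n$ of the branches reach the core size above.
- The network has at most $12ne^t$ nodes, by Markov's inequality.

Convergence in probability survives conditioning on a fixed event of positive probability. Thus $2g(12ne^t)\ge\frac12\theta n\,g(\theta e^t)$ for all large $t$. Iteration gives

$$\liminf_{N\to\infty}\frac{\ln g(N)}{\ln N}\ge\frac{\ln(\theta n/4)}{\ln(12n/\theta)},$$

and the right side tends to 1 as $n\to\infty$. This proves (iii).

## 4. Macrohubs

Let the core node $x$ have activation time $\sigma_x$. By (9), $[k_x(t)-1]/J(t)\to e^{M_\infty(x)-\sigma_x}$. The slope of $\ln J$ tends to 1, so this ratio is at most $Ce^{M^+(x)-3\sigma_x/4}$ for all $t$. A branch has at most $2e^t$ core nodes on average, whence

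$$E_\iota\sum_xe^{-3\sigma_x/2}\le C. \tag{23}$$

The bounds on the ratios are therefore almost surely square summable, and the convergence is uniform in $x$. The $N$th node arrives at time $\ln N-\ln W+o(1)$. It follows that, almost surely,

$$\frac{k_x}{N\,G(\ln N)}\to\frac{e^{M_\infty(x)-\sigma_x}}W\quad\text{uniformly in }x. \tag{24}$$

For every rule (1), $k_{\max}/[NG(\ln N)]$ thus has a positive finite limit. By (10), macrohubs occur exactly when (2) holds, and then every core node is one.

When $G_\infty>0$, the summation over generations that led to (16) also gives

$$E_\iota\sum_xe^{-\sigma_x}X_\infty(x)=v_\iota\,\mathbb E_\iota\sum_n\frac{G_\infty\beta_{\iota_n}}{v_{\iota_n}}=v_\iota, \tag{25}$$

because the chain is eventually killed. Fatou's lemma gives $\sum_xe^{-\sigma_x}X_\infty(x)\le\lim e^{-t}S(t)$. Both sides have mean $v_\iota$, so they are equal almost surely. Subtracting the same identity for the sub-branch removed by pruning shows that the sum over the network equals $W$. The macrohub fractions therefore add up to 1, which proves (i).

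## 5. Enhanced Redirection with Explicit Rules

### 5.1 Logarithmic Rules

Let $\epsilon_k=c(\ln k)^{-\alpha}$ for large $k$. These rules vary slowly, so by Sect. 3.3 it suffices to find the asymptotics of $z_0(t)$. For $\alpha<1$ the series (3) converges. For $\alpha=1$,

$$H_k=\ln k+c\ln\ln k-\ln g_0+o(1),\qquad G(t)\simeq g_0t^{-c},$$

with a constant $g_0>0$. The first two rows of Table 1 now follow from (ii), and its last column follows from (24).

For the other rows, (B.1) bounds the density of a step by $C(1+s)^{-\gamma}$. Here $\gamma=1+c$ if $\alpha=1$, and $\gamma=\alpha$ if $\alpha>1$.

Consider $\alpha=1$ and $c\le1$. Apply Appendix C to the chain killed at its first fresh step, once with the $\psi$ of (16) and once with $\psi=e^{-1}\mathbf 1_{[0,1]}$. This bounds $\Phi_\iota(t)$ and $F_\iota[t,t+1]$ by $C(1+t)^{-1-c}$. Convolving with the fresh step gives the same bound for $\Phi(t)$ and $F[t,t+1]$.

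Let $\bar F(t)=F(t,\infty)$. By (20) and Karamata's Tauberian theorem [16], $\int_0^t\bar F\simeq A\int_0^tG$. For $c<1$, monotonicity then gives $\bar F(t)\simeq Ag_0t^{-c}$. We use two strong renewal theorems. For a non-arithmetic law $F$ on $[0,\infty)$, they state that $U(t,t+h]\simeq h\,u(t)$ for every $h>0$ in the following cases.

- If $\bar F$ is regularly varying with index $-c\in(-1,0)$ and $F[t,t+1]=O(\bar F(t)/t)$, then $u(t)=\sin(\pi c)/[\pi t\bar F(t)]$ [17].
- If $\int_0^t\bar F$ varies slowly, then $u(t)=1/\int_0^t\bar F$ [18].

Their hypotheses have just been checked, and

$$u(t)\simeq\frac1{Ag_0}\times\begin{cases}\pi^{-1}\sin(\pi c)\,t^{c-1},&c<1,\\[2pt]1/\ln t,&c=1.\end{cases}$$

In the convolution (17), the terms in which the argument of $F_0$ or $\Phi$ exceeds $t/3$ contribute $O(t^{-1-c}U[0,t])=o(u(t))$. On the remainder, direct Riemann integrability and dominated convergence give $z_0(t)\simeq u(t)\sum_{j\ge k}I_j$. By (21), $I_k\simeq Ag_0k^{-2}(\ln k)^{-c}$. The unknown factor $Ag_0$ cancels, and we obtain the third and fourth rows.

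For $\alpha>1$, Appendix C applies to the full chain and gives $z_0(t)\le C(1+t)^{-\alpha}$. The function $p$ of Appendix B is $\simeq cG_\infty t^{-\alpha}$, so $R\asymp p$ there. In the integral (B.3), the range $y\le t/2$ contributes at most $Cp(t)\int_L^\infty p$. The range $y>t/2$ contributes $\simeq p(t)\int_0^\infty z_0$. Equation (B.5) holds for every subsequential limit, and it therefore gives

$$z_0(t)\simeq c\,t^{-\alpha}\int_0^\infty z_0(s)\,ds.$$

By (16), with $v_0=1$,

$$n_k=c\,\mathbb E_0\sum_n\frac{\chi_{\iota_n}(k)}{v_{\iota_n}}\simeq\frac{c\,e^{-H_k}}{k\,G_\infty}\simeq\frac c{k^2},$$

where we used (11) and (25). This is the last row.

### 5.2 Algebraic Rules

Let $\epsilon_k=k^{-\lambda}$ with $\lambda$ small. We first estimate the killing probability $E_\iota X_\infty/v_\iota$. We have $E_\iota X_\infty=\lim_kkE_\iota e^{-\tau_k}$. The holding time at degree $j$ contributes to $E_\iota e^{-\tau_k}$ a factor between $w_j/(w_j+1)$ and $(w_j+1)/(w_j+2)$. Hence $y_-\le E_\iota X_\infty\le y_+$, where

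$$y_-=\prod_{j\ge2}\frac1{1+x_j},\quad y_+=2\prod_{j\ge2}\frac1{1+x_j'},\quad x_j=\frac1{j(j^\lambda-1)},\quad x_j'=x_j\,\frac j{j+1}\,\frac{w_j}{w_j+1}.$$

Since $x_j'\le x_j\le1/(\lambda j\ln j)$, the factors with $j<1/\lambda$ contribute $o(1/\lambda)$ to $\ln y_\pm$. For $j\ge1/\lambda$, both $\ln(1+x_j)$ and $\ln(1+x_j')$ equal $x_j+O(w_j^{-2})$. These errors sum to $O(\lambda^{-1}\ln^{-2}(1/\lambda))$. Comparison with an integral gives $\sum_{j\ge1/\lambda}x_j=-\lambda^{-1}\ln(1-\lambda^\lambda)+O(1)$. Therefore

$$y_\pm=\big[(1+o(1))\,\lambda\ln(1/\lambda)\big]^{1/\lambda}. \tag{26}$$

For the upper bound on the core, (22) with $C_1=1$ gives

$$\mathbb E_\iota e^{\eta T_1}\le1-\frac{y_-}2+\frac{4\eta}{\lambda(\lambda-\eta)}.$$

This is less than 1 for $\eta=\lambda^2y_-/20$. By Sect. 3.2, $2-\nu\ge\lambda^2y_-/20$.

For the lower bound, choose $L$ with $\int_L^\infty4e^{-\lambda s}ds\le y_+$. The chain makes a step of length at most $L$ with probability at least $1-2y_+\ge1/2$. The step density is at most 4, so $\mathbb E_\iota[T_1;T_1\le L]\ge1/32$. With $\eta=100y_+$,

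$$\mathbb E_\iota[e^{\eta T_1};T_1\le L]\ge1+y_+.$$

For the core, put $f_\iota(t)=e^{\eta t}z_\iota(t)/v_\iota$, which is at least $e^{-t}/2$. When $t\ge L$, Eq. (16) shows that $f_\iota(t)$ is at least $1+y_+$ times the infimum of $f$ over all drives and earlier times. Thus $f\ge e^{-L}/2$ at all times.

With positive probability the network contains a complete branch by time 1, so $E\,\mathcal C(t)\ge C^{-1}e^{(1-\eta)t}$. At $e^t=N/\ln^2N$, the geometric tail of $N(t)$ gives $E\,\mathcal C(t)\le\langle\mathcal C\rangle_N+o(1)$. Hence $2-\nu\le100y_+$. The two bounds and (26) prove (4).

## 6. Conclusion

The condition $r_k\to1$ alone implies none of the three anomalies reported in [4,5]. The phase of the network is set by the fate of the lineage chain. If it regenerates in finite mean time, the network is extensive. If it regenerates in infinite mean time, almost all nodes are leaves although no node is a macrohub. If it is killed, macrohubs carry almost all the links.

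A core of order $N^{\nu-1}$ with $\nu<2$ requires, in addition, algebraic decay of $1-r_k$. Even then, Eq. (4) shows that $2-\nu$ vanishes faster than any power of $\lambda$. This accords with the observation in [5] that the anomaly is hard to detect at small $\lambda$.

We have not determined $\nu(\lambda)$ at fixed $\lambda$. Our results also leave open self-averaging for non-extensive rules that neither vary slowly nor decay algebraically. Rules that depend on the target degree, and the double attachment rule of [5], let children influence their parents and are not covered by the construction of Sect. 2.

## Appendix A. Concentration

We show that (18) implies (19). In a branch, $\Gamma=N_{\ge k}(t)/\rho(t)-S(t)$ is a sum over core nodes. Given the activation time and history of $x$, the part of this sum that belongs to the sub-branch of $x$ has mean

$$e^{t-\sigma_x}\Gamma_x,\qquad\Gamma_x=\frac{z(\omega_x,t-\sigma_x)}{\rho(t)}-V_{t-\sigma_x}(\omega_x).$$

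Reveal the activation times and histories one generation at a time. The martingale increments of $\Gamma$ are sums of conditionally independent terms, namely the centered versions of these means. Therefore

$$e^{-2t}E_\iota\Gamma^2\le E_\iota\sum_{x:\,\sigma_x\le t}e^{-2\sigma_x}\Gamma_x^2.$$

By (14) and (18), each $\Gamma_x$ tends to zero. The first condition in (18) gives $\rho(t-s)\le Ce^{s/4}\rho(t)$ for $0\le s\le t$, by Potter's bound [16]. Thus $|\Gamma_x|\le Ce^{\sigma_x/4}Y(\omega_x)$. Since $E_\iota Y^2\le C$, Eq. (23) allows dominated convergence, and $e^{-t}\Gamma\to0$ in $L^2$.

The same holds for the sub-branch removed by pruning. In the network, $N_{\ge k}(t)/[N(t)\rho(t)]$ therefore tends to 1 in probability, and $e^{-t}N_{\ge k}(t)/\rho(t)$ is bounded in $L^2$.

Now set $t=\ln N$ and fix $\eta>0$. The events $N\le N(t)\le(1+\eta)N$ and $(1-\eta)N\le N(t)\le N$ have probabilities bounded below, and they are independent of the sequence of networks. Since $N_{\ge k}$ is monotone in the network size, the ratio in (19) tends to 1 in probability. By (5) it is bounded in $L^2$, so it also converges in $L^1$.

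## Appendix B. Ratio Limits

Let $\epsilon_k$ vary slowly. We write $R(t)$ for $z_0(t)$ in the case $k=2$.

**Uniform bounds.** The function $p(t)=G(t)\,\epsilon_{\lfloor J(t)\rfloor+1}$ is non-increasing, and $p(t+s)/p(t)\to1$. We have

$$a(\omega,t)\le Ce^{M^+}p(t),\qquad a(\omega,t)\simeq e^{M_\infty}p(t),\qquad E_*a(\omega,t)\ge p(t)/C. \tag{B.1}$$

The first relation follows from (9), (12) and the bound $j\epsilon_j\le Ck\epsilon_k$ for $j\le k$ [16]. For the second, the fraction of children born before $t-L$ tends to $e^{-L}$, and for all the others the exponential in (12) tends to 1. Hence $a\simeq\epsilon_{K(t)}X_t$, and (9) and slow variation apply. The third follows from Fatou's lemma for large $t$, and from the event $K(t)=2$ for bounded $t$.

Take $k=2$ and put $\zeta(t)=E_*z(\omega,t)$. Then $\zeta\le z_\iota$ for all drives, and (13) gives $e^{-t}+p*\zeta(t)\le C\zeta(t)$. Let $d$ be the supremum of $z_\iota(t)/\zeta(t)$ over all drives and $t\le T$, so that $1\le d<\infty$. By (13) and (B.1), $z(\omega,t)\le Cd\,e^{M^+}\zeta(t)$ for $t\le T$. Split $E_\iota z$ according to whether $M^++M^-\le L$, and use (8):

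$$d\le e^{L+C_0}+Cd\,E_0\big[e^{2M^+};M^++M^->L\big].$$

For large $L$ the last term is at most $d/2$. Hence $d$ is bounded independently of $T$, and

$$z_\iota\asymp R,\qquad z(\omega,t)\le Ce^{M^+}R(t),\qquad p*R\le CR. \tag{B.2}$$

In particular $R\ge p/C$, so $e^{-t}=o(R(t))$. The upper bounds hold for every $k$. Therefore

$$|z_\iota(t)-z_{\iota'}(t)|\le CR(t)\,\|D_\iota-D_{\iota'}\|,$$

with the norm of $L^2(P_0)$. By (8), $\|D_\iota-1\|\to0$ as $\iota(0)\to0$.

We also have $|dz_\iota/dt|\le CR$. For $k\ge3$, this holds because $N_{\ge k}$ grows at rate at most $k\,\mathcal C$. For $k=2$, the mean activation rate is at most $Ce^tE_\iota\sum_{\sigma_x\le t}e^{-\sigma_x}p(t-\sigma_x)$. Monotonicity of $p$ gives

$$e^{-\sigma}p(t-\sigma)\le e^{-t}+\int_\sigma^te^{-y}p(t-y)\,dy.$$

The rate is thus at most $Ce^t(z_\iota+p*z_\iota)\le Ce^tR$, as required. It follows that $R(t+s)\le e^{C|s|}R(t)$. A core node reaches degree $k$ within unit time with probability bounded below, so $z_\iota(t)\asymp R(t)$ for every fixed $k$ and $t\ge1$.

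**The limit equation.** Fix $k$ and a sequence $t_n\to\infty$. The functions $z_\iota(t_n+s)/R(t_n)$ are locally bounded and equicontinuous in $(D_\iota,s)$, and $L^2(P_0)$ is separable. Along a subsequence they converge pointwise to some $\ell_\iota(s)$, and the bounded sequence $p*z_0(t_n)/R(t_n)$ converges too. Define

$$B=\lim_{L\to\infty}\lim_{n\to\infty}\frac1{R(t_n)}\int_L^{t_n}p(y)\,z_0(t_n-y)\,dy. \tag{B.3}$$

Write (13) at time $t_n+s$ with integration variable $y$, and split the integral at $y=L+s$. The first part converges by bounded convergence. In the second part, $a(\omega,y)=[e^{M_\infty}+o(1)]\,p(y-s)$ and $z_{\omega y}=z_0+o(1)R$, uniformly as $L\to\infty$. The errors are controlled by $p*R\le CR$. Thus $z(\omega,t_n+s)/R(t_n)$ tends to

$$\ell(\omega,s)=Be^{M_\infty}+\int_0^\infty a(\omega,y)\,\ell_{\omega y}(s-y)\,dy,\qquad\ell_\iota(s)=E_\iota\ell(\omega,s). \tag{B.4}$$

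By (8) and (B.2), the convergence to $\ell_\iota(s)$ is uniform in $\iota$. For $f_\iota=\ell_\iota/v_\iota$, Eq. (B.4) reads

$$f_\iota(s)=B\beta_\iota/v_\iota+\mathbb E_\iota f_{\iota_1}(s-T_1).$$

**The ratio limit for the core.** Take $k=2$, fix a real $h\ne0$, and set

$$\Lambda=\limsup_{t\to\infty}\,\sup_\iota\frac{z_\iota(t+h)}{z_\iota(t)}<\infty.$$

Suppose that $\Lambda>1$, and choose $t_n$ along which it is attained. Then $\Delta_\iota(s)=\Lambda\ell_\iota(s)-\ell_\iota(s+h)$ is non-negative, and $\inf_\iota\Delta_\iota(0)=0$. By (B.4), $\Delta_\iota(s)=E_\iota\Delta(\omega,s)$, where

$$\Delta(\omega,s)=(\Lambda-1)Be^{M_\infty}+\int_0^\infty a(\omega,y)\,\Delta_{\omega y}(s-y)\,dy\ge0.$$

Since $P_\iota\ge P_*$, we get $\Delta(\omega,0)=0$ almost surely. Hence $B=0$, and for almost every $y>0$ some drive has $\Delta_\iota(-y)=0$. All the $P_\iota$ have the same null sets, so $\Delta_0(-y)=0$ as well. By continuity, $\ell_0(s+h)=\Lambda\ell_0(s)$ for all $s\le0$. Thus $\ell_\iota(s)\asymp e^{\theta s}$ on this half-line, with $\theta=h^{-1}\ln\Lambda\ne0$. Both signs are impossible:

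- If $\theta<0$, then $\int_0^\infty p(y)\ell_0(-y)\,dy=\infty$, because $p$ decays more slowly than any exponential. This contradicts $p*R\le CR$.
- If $\theta>0$, then $1=f_0(0)=\mathbb E_0f_{\iota_n}(-T_n)\le C\,\mathbb E_0e^{-\theta T_n}$. The right side tends to zero, because the step densities are uniformly bounded.

So $\Lambda\le1$ for both signs of $h$, which gives $R(t+h)/R(t)\to1$.

**Identification of the limit.** For any $k$, every limit $f$ is now bounded and Lipschitz in $s$. If $G_\infty>0$, iterating its equation and using (25) gives $f\equiv B/G_\infty$.

If $G_\infty=0$, iteration and boundedness force $B=0$. Let $\bar f(s)$ be the mean of $f_{\iota_1}(s-T_1)$ over a fresh step. Stopping at the first fresh step gives $f_\iota=F_\iota*\bar f$, and hence $\bar f=F*\bar f$. For non-arithmetic $F$, bounded uniformly continuous solutions of this equation are constant, by the Choquet–Deny lemma [15].

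In both cases $f$ is a constant, so

$$\ell_\iota(s)=\ell_0(0)\,v_\iota,\qquad B=G_\infty\,\ell_0(0). \tag{B.5}$$

Equations (14) and (B.4) then give $\ell(\omega,s)=\ell_0(0)V(\omega)$, with $\ell_0(0)>0$. The sequence $t_n$ was arbitrary. Hence $z(\omega,t)/z_0(t)\to V(\omega)$ and $z_0(t+s)/z_0(t)\to1$. With (B.2), this proves (18).

Finally, let $\mu_k(t)=E_0N_k(t)$. A node leaves degree $k$ at rate at most $k$. Thus $\mu_k(s)\le e^k\mu_k(t)$ for $t-1\le s\le t$, and

$$ke^k\mu_k(t)\ge E_0N_{\ge k+1}(t)-E_0N_{\ge k+1}(t-1)\simeq(1-e^{-1})\,E_0N_{\ge k+1}(t).$$

Therefore $\mu_k(t)\asymp e^tR(t)$ for large $t$, and (19) gives $\langle N_k\rangle\asymp\langle\mathcal C\rangle$.

## Appendix C. Local Bound for Killed Chains

Consider a chain that survives each step with probability at most $q<1$. Suppose that its step density is at most $C\bar p(s)$, where $\bar p(s)=(1+s)^{-\gamma}$ and $\gamma>1$. We show that if $0\le\psi_\iota(t)\le e^{-t}\mathbf 1_{t\ge0}$, then

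$$\Psi_\iota(t)\equiv\mathbb E_\iota\sum_n\psi_{\iota_n}(t-T_n)\le C'\,\bar p(t).$$

Clearly $\Psi\le1/(1-q)$. Let $d<\infty$ be the supremum of $\Psi_\iota(t)/\bar p(t)$ over all drives and $t\le T$. In the equation $\Psi_\iota(t)=\psi_\iota(t)+\mathbb E_\iota\Psi_{\iota_1}(t-T_1)$, use the survival bound when $T_1\le\eta t$ and the density bound when $T_1>\eta t$. For any $L$ this gives

$$d\le C+q(1-\eta)^{-\gamma}d+C\eta^{-\gamma}\Big[\frac L{1-q}+d\int_L^\infty\bar p(s)\,ds\Big].$$

Choose $\eta$ small and then $L$ large, so that the total coefficient of $d$ on the right is less than 1. Then $d$ is bounded independently of $T$, as claimed.
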